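\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Critical droplets and the metastable lifetime of long-range Ising models at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ferromagnet in a weak opposing field $h$ leaves its metastable phase by nucleating a critical droplet. For couplings decaying as $1/r^{d+\sigma}$, the size and cost of this droplet have been obtained from its energy, which is appropriate when the temperature vanishes before the field. We solve the problem in the limit $h\to0^+$ at fixed temperature, for $0<\sigma<1$, every dimension $d$ and every $T<T_c$. We prove that thermal fluctuations multiply the critical radius by $m^{1/\sigma}$ and the barrier by $m^{1+d/\sigma}$, where $m$ is the spontaneous magnetization. With $\Delta F_c$ the resulting barrier, the lifetime under Glauber dynamics obeys $\ln\tau\simeq\Delta F_c/T$ in systems of subexponential size and $\ln\tau\simeq\Delta F_c/[(d+1)T]$ on the infinite lattice. We also determine the crossover between these laws. In the chain, the lifetime is polynomial in $1/h$ at $\sigma=1$ and bounded for $\sigma>1$.
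\end{abstract}

\maketitle

\section{Introduction}

A system driven slightly across a first-order transition can stay in the old phase for a very long time. Thermal fluctuations keep producing droplets of the new phase, but only those above a critical size survive, and the cost of reaching that size sets the nucleation time~\cite{Langer,Binder}. Power-law couplings, such as those available with trapped ions~\cite{Monroe}, alter this balance because the cost of a droplet is no longer attached to its surface.

Batini, Pagni and Defenu~\cite{BPD} recently examined chains with couplings $J_0/r^{1+\sigma}$ in a bias field $h$, following their study of the quantum problem~\cite{PBD}. From the energy of a block of reversed spins they found a barrier that is bounded for $\sigma>1$ and logarithmic in $h$ at $\sigma=1$. For $0<\sigma<1$ their radius and barrier are
\begin{equation}
 2R_c^{(0)}\simeq\Big(\frac{2J_0}{\sigma h}\Big)^{1/\sigma},\qquad
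 \Delta E_c\simeq\frac{2\sigma}{1-\sigma}\Big(\frac{2J_0}{\sigma}\Big)^{1/\sigma}h^{(\sigma-1)/\sigma}.
 \label{eq:BPD}
\end{equation}
They supported the exponents with numerical saddle points of a nonlocal field theory and with lattice simulations.

The energy barrier governs the dynamics when $T\to0$ at fixed field and system size. For the long-range chain this was proved by van Enter, Kimura, Ruszel and Spitoni~\cite{vEKRS}; see Ref.~\cite{Jacquier} for a review. The divergence in Eq.~\eqref{eq:BPD}, however, concerns $h\to0^+$. If this limit is taken at fixed $T$, the droplet and its surroundings contain a diverging number of thermal excitations, and in a large system many droplets compete. For nearest-neighbor couplings, Schonmann~\cite{Schonmann} found the order of magnitude of $\ln\tau$ in this regime, and Schonmann and Shlosman~\cite{SS} found its exact asymptotics on the square lattice. For long-range couplings, the closest result at fixed temperature is static. Cassandro, Merola and Picco~\cite{CMP} proved that a chain with prescribed magnetization forms a single droplet, assuming low temperature, a large nearest-neighbor coupling and $2-\log_23<\sigma<1$. We are not aware of an earlier determination of the lifetime.

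Here we obtain the radius, the barrier and the lifetime, with their amplitudes, for all $0<\sigma<1$, all $T<T_c$ and all dimensions. For the chain the results read
\begin{equation}
 R_c\simeq m^{1/\sigma}R_c^{(0)},\qquad
 \Delta F_c\simeq m^{1+1/\sigma}\Delta E_c,\qquad
 \ln\tau\simeq\max\Big\{\frac{\Delta F_c}{T}-\ln N,\ \frac{\Delta F_c}{2T}\Big\},
 \label{eq:chain}
\end{equation}
where $m=m(T)$ is the spontaneous magnetization and $N\gg R_c$ is the system size, possibly infinite. Equation~\eqref{eq:BPD} is recovered as $T\to0$. At any fixed $T>0$, the Arrhenius factor $e^{\Delta E_c/T}$ overestimates the lifetime by a factor that is exponentially large in a power of $1/h$. We also show that $\sigma=1$ remains the threshold between three dynamical regimes of the chain at fixed temperature.

The proof starts by deriving a nonlocal free-energy functional from the lattice model. We then show that the dynamics cannot cross the barrier of this functional faster than the Arrhenius rate, that it does cross at that rate, and that the new phase then spreads. This division of the dynamical problem, and the space-time counting behind the factor $1/(d+1)$, come from Refs.~\cite{Schonmann,SS}; see also Ref.~\cite{CM}. Our estimates use neither contours nor a low-temperature expansion.

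\section{Microscopic model and droplet energetics}
\label{sec:model}

We consider spins $s_i=\pm1$ on $\Z^d$ with
\begin{equation}
 H=-\sum_{\{i,j\}}J(i-j)s_is_j-h\sum_is_i,\qquad
 \lim_{|x|\to\infty}|x|^{d+\sigma}J(x)=J_0\in(0,\infty),
\end{equation}
where $J(x)=J(-x)>0$ for $x\ne0$ and $J(0)=0$. The couplings at short distance are otherwise arbitrary. Let $\mu^\pm$ be the plus and minus Gibbs states at $h=0$, and let $m=\mu^+(s_0)$. Except in Sec.~\ref{sec:threshold}, we fix $0<\sigma<1$ and $0<T=1/\beta<T_c$, so that $0<m<1$. Recall that $T_c>0$ also in $d=1$~\cite{Dyson}.

The spins follow heat-bath Glauber dynamics. Each site is updated at rate one and takes the value $+1$ with probability
\begin{equation}
 \tfrac12\Big[1+\tanh\beta\Big(h+\sum_jJ(i-j)s_j\Big)\Big].
\end{equation}
Unless stated otherwise, the dynamics in a finite set $\Lambda$ starts from the all-minus configuration, with law $\delta_-$, and the spins outside $\Lambda$ are frozen at $-1$. We write $\E^\Lambda$ for its expectation. It is reversible for the Gibbs measure $\mu$ with the same boundary condition, and its Dirichlet form is
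\[
 \mathcal E(g,g')=\tfrac12\sum_i\mu(c_i\nabla_ig\nabla_ig'),\qquad \mathcal E(g)=\mathcal E(g,g).
\]
Here $\nabla_i$ is the change under a flip at $i$. The flip rates $c_i\le1$ are bounded below uniformly for $h\le1$.

We write $\preceq$ for stochastic order, and $\le$ between measures for pointwise inequality. Running all processes with the same clocks and random numbers shows that the dynamics is increasing in the initial condition, in $h$ and in $\Lambda$~\cite{Liggett}. The dynamics on $\Z^d$ is the increasing limit in $\Lambda$. Besides the FKG and Griffiths inequalities, we use two results on the Ising model.

\emph{Continuity}~\cite[Corollary~1]{Raoufi}. For translation-invariant, summable, irreducible ferromagnetic couplings on $\Z^d$, $m$ is continuous in $\beta$ except possibly at $1/T_c$.

\emph{Censoring}~\cite[Theorem~1.1]{PW}. In a finite ferromagnet started from $\delta_-$, deleting heat-bath updates by a rule that does not depend on the spins makes the final law stochastically smaller.

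The natural units of length and free energy are
\begin{equation}
 \ell=h^{-1/\sigma},\qquad a=\ell^{d-\sigma}=h\ell^d .
\end{equation}
Let $k(x)=|x|^{-d-\sigma}$, and let $\Per(E)=\int_E\int_{E^c}k(x-y)\,dy\,dx$ be the fractional perimeter~\cite{CRS}. It describes the large-scale energy of both the nonlocal field theory and the lattice model at $T=0$~\cite{SV,CDV}. A domain $\ell E$ of magnetization $m$ in a background $-m$ has long-range and field energy $a[2J_0m^2\Per(E)-2m|E|]$. For a ball of volume $v$ the bracket is
\begin{equation}
 f(v)=2J_0m^2P_1\,v^{1-\sigma/d}-2mv,
 \label{eq:f}
\end{equation}
where $P_1$ is the perimeter of the ball of unit volume. This concave function has its maximum $\Gamma$ at $v_c$, with
\begin{equation}
 v_c=\big[(1-\sigma/d)P_1J_0m\big]^{d/\sigma},\qquad
 \Gamma=\frac{2m\sigma}{d-\sigma}\,v_c .
 \label{eq:Gamma}
\end{equation}
Let $r_c$ be the radius of the ball of volume $v_c$. We will prove that $R_c=r_c\ell$ and $\Delta F_c=\Gamma a$ are the true critical radius and barrier. In $d=1$ one has $P_1=2/[\sigma(1-\sigma)]$, which gives the first two relations in Eq.~\eqref{eq:chain}.

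Below, $c$ and $C$ are positive constants independent of $h$. All geometric and accuracy parameters are fixed before $h\to0^+$, and estimates are asserted for sufficiently small $h$.

\section{Nonlocal free-energy functional}
\label{sec:functional}

We coarse-grain as Lebowitz and Penrose did for Kac potentials~\cite{LP}: the bonds inside a cell are kept exactly, and the others are expressed through local magnetizations. The three lemmas of this section are proved in Appendix~\ref{app:static}.

A \emph{region} is a bounded subset of $\R^d$ of positive volume, built from finitely many balls and cubes by unions, intersections and differences. When we subdivide a region, pieces of zero volume are attached to a neighbor. For a region $Q$, let $Q_\ell=\{i\in\Z^d:i/\ell\in Q\}$, let $m_Q$ be the average spin in $Q_\ell$, and let $\nu_Q$ be the Gibbs measure in $Q_\ell$ with zero field and free boundary conditions.

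\begin{lemma}\label{lem:cell}
For regions $q\subset Q$ and $\delta>0$,
\begin{equation}
 \nu_Q(|m_q|>m+\delta)\le e^{-c\ell^d},\qquad \nu_Q(m_Q\ge m-\delta)\ge c .
\end{equation}
\end{lemma}

Partition a region $D$ into finitely many regions $Q$, the \emph{cells}, and each cell into finitely many regions $q$, the \emph{subcells}. Fix $0<\delta<m$. The \emph{profile} $u_s:D\to[0,1]$ of a configuration measures the local fraction of stable phase. On the subcell $q$ it is
\begin{equation}
 u_s=\begin{cases}0,&m_q\le-m+\delta,\\ 1,&m_q\ge m-\delta,\\ (m_q+m)/2m,&\text{otherwise.}\end{cases}
\end{equation}
Profiles are extended by zero outside $D$. A configuration is \emph{regular} if $|m_q|\le m+\delta$ for all $q$. A cell is \emph{plus} if it is regular with $u_s\equiv1$, and \emph{minus} if it is regular with $u_s\equiv0$.

Under $\nu_Q$, each of these two events has probability at least $c$. Indeed, for small enough $\delta'$ a cell is plus as soon as $m_Q\ge m-\delta'$ and all $m_q\le m+\delta'$, and the minus case follows by symmetry. The conditional measures $\nu_Q^\pm$ therefore satisfy $\nu_Q^\pm\le C\nu_Q$.

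Write $x\sim y$ if $x$ and $y$ lie in the same cell. For a boundary condition $\xi\in\{\pm1\}^{\Z^d}$, define
\begin{align}
 U(u)&=2J_0m^2\iint_{x\not\sim y}k(x-y)\,u(x)[1-u(y)]\,dx\,dy-2m\int u,\\
 U^\xi(u)&=U(u)+\int W^\xi u,\qquad
 W^\xi(x)=-2J_0m\int_{D^c}k(x-y)\,(\xi_{\lfloor\ell y\rfloor}+m)\,dy .
 \label{eq:W}
\end{align}
In the first line $y$ ranges over all of $\R^d$. We also set $w_D(x)=\int_{D^c}k(x-y)\,dy$. Let $\mu_D^\xi$ be the Gibbs measure in $D_\ell$ with field $h$ and boundary condition $\xi$, and let $\nu=\bigotimes_Q\nu_Q$.

\begin{lemma}\label{lem:cg}
Fix the cells and $\eps>0$. If the subcells are fine enough and $\delta$ is small enough, then
\begin{equation}
 \mu_D^\xi(s)=Z_\xi^{-1}\,\nu(s)\,e^{-\beta a[U^\xi(u_s)+r^\xi(s)]},
 \label{eq:cg}
\end{equation}
where, uniformly in $\xi$, $|r^\xi|\le\eps$ on regular configurations and $|U^\xi|+|r^\xi|\le C$ on all configurations.
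\end{lemma}

Irregular configurations contribute at most $e^{Ca-c\ell^d}$ to $Z_\xi$. This is negligible on every scale $e^{-Ca}$, because $a\ll\ell^d$.

\begin{lemma}\label{lem:U}
Let $0\le u\le1$ be supported in $D$, and let $E$ be a union of cells.
\begin{enumerate}
\item[(i)] If $E$ is a ball, then $U(\one_E)=f(|E|)$.
\item[(ii)] $U^\xi(u\vee\one_E)+U^\xi(u\wedge\one_E)\le U^\xi(u)+U^\xi(\one_E)$, where $\vee$ and $\wedge$ denote maximum and minimum.
\item[(iii)] $U(u)\ge f(\int u)-\eps$, provided the cell diameters are small enough, given $\eps$ and an upper bound on $|D|$.
\end{enumerate}
\end{lemma}

Part (iii) explains why so little information about a single cell is needed. We never estimate the cost of an intermediate magnetization inside a cell, since the bonds between small cells already account for the whole barrier.

In what follows, ``coarse-graining with accuracy $\eps$'' means choosing cells as in Lemma~\ref{lem:U}(iii), and then subcells and $\delta\le\eps$ as in Lemma~\ref{lem:cg}. Any finite family of balls given in advance can be made into unions of cells.

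\section{Critical droplet}

We first read off the radius and the barrier from the equilibrium measure. We then show that the same barrier fixes the lifetime, and finally turn to the chain with $\sigma\ge1$.

\subsection{Static determination of the radius and barrier}
\label{sec:static}

Let $B$ be the centered ball of radius $K$, and $B(v)$ the centered ball of volume $v$. For $D=B$ and $\xi\equiv-1$, write $\mu_B$, $U_B$ and $Z$ for the objects in Eq.~\eqref{eq:cg}. The boundary potential is $W=2J_0m(1-m)w_B$. It tends to zero on bounded sets as $K\to\infty$, and it diverges at $\partial B$.

In polar coordinates, $w_B(x)=\sigma^{-1}\int_{S^{d-1}}b(x,e)^{-\sigma}de$, where $b(x,e)$ is the distance from $x$ to $\partial B$ in direction $e$. Since $b$ is concave in $x$, $W$ is convex, and hence radially nondecreasing. Lemma~\ref{lem:U} gives
\begin{equation}
 U_B(u)\ge f_B\big({\textstyle\int u}\big)-\eps,\qquad f_B(v)\equiv f(v)+\int_{B(v)}W,
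 \label{eq:iso}
\end{equation}
and $U_B(\one_{B(v)})=f_B(v)$ when $B(v)$ is a union of cells.

In terms of the radius $r$ of $B(v)$, we have $f_B'(v)=2m[(r_c/r)^\sigma-1]+W(r)$. This is strictly convex in $r$ and diverges at both ends of $(0,K)$. For large $K$ there are therefore $v_1<v_*$ such that $f_B$ increases on $[0,v_1]$, decreases on $[v_1,v_*]$ and increases on $[v_*,|B|]$, with a negative global minimum at $v_*$. As $K\to\infty$,
\begin{equation}
 f_B\to f\ \text{locally uniformly},\qquad v_1\to v_c,\qquad f_B(v_1)\to\Gamma,\qquad v_*\to\infty .
 \label{eq:fB}
\end{equation}

We measure the amount of stable phase by $v(s)=(2m\ell^d)^{-1}\sum_{i\in B_\ell}(s_i+m)$.

\begin{theorem}\label{thm:static}
Let $d\ge1$, $0<\sigma<1$ and $0<T<T_c$. For $0\le v<|B|$,
\begin{equation}
 \lim_{\theta\to0^+}\lim_{h\to0^+}\,-\frac Ta\ln\frac{\mu_B(|v(s)-v|\le\theta)}{\mu_B(|v(s)|\le\theta)}=f_B(v).
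\end{equation}
As $K\to\infty$ the right-hand side tends to $f(v)$, whose maximum corresponds to $R_c=r_ch^{-1/\sigma}$ and $\Delta F_c=\Gamma h^{-(d-\sigma)/\sigma}$.
\end{theorem}

\begin{proof}
Let $I$ be either of the two intervals, and let $f_I$ be the minimum of $f_B$ on $I\cap[0,|B|]$. Pick $v_I$ in the interior of $I$ with $f_B(v_I)\le f_I+\eps$. Coarse-grain with accuracy $\eps$, so that both balls $B(v_I)$ are unions of cells. On regular configurations, $|v(s)-\int u_s|\le\delta|B|/2m+o(1)$, and we may take $\delta$ as small as we like.

Equations~\eqref{eq:cg} and~\eqref{eq:iso} then give $Z\mu_B(v(s)\in I)\le2e^{-\beta a(f_I-3\eps)}$. Configurations that are plus in $B(v_I)$ and minus elsewhere give the lower bound $ce^{-\beta a(f_I+2\eps)}$. Take the ratio for the two intervals, and let $h$, $\eps$ and $\theta$ tend to zero in this order.
\end{proof}

The constraint in Theorem~\ref{thm:static} involves only the total magnetization, so all droplet shapes and all thermal excitations are summed over. The couplings at short distance enter only through $m$.

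\subsection{Dynamical determination of the lifetime}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<\sigma<1$ and $0<T<T_c$. Let $N=N(h)\le\infty$ satisfy $N/\ell\to\infty$ and $a^{-1}\ln N\to\kappa\in[0,\infty]$. With $\Gamma$ as in Eq.~\eqref{eq:Gamma}, set
\begin{equation}
 \lambda_c=\max\Big\{\beta\Gamma-d\kappa,\ \frac{\beta\Gamma}{d+1}\Big\}.
\end{equation}
Run the dynamics in $\Lambda_N=[-N,N]^d\cap\Z^d$ up to time $t=\exp[\lambda h^{-(d-\sigma)/\sigma}]$. As $h\to0^+$, the law of $s(t)$ converges weakly to $\mu^-$ if $0<\lambda<\lambda_c$, and to $\mu^+$ if $\lambda>\lambda_c$.
\end{theorem}

The case $\kappa=0$ is the single-droplet regime, and $\kappa=\infty$ includes the infinite lattice. The proof rests on two propositions, established in Appendices~\ref{app:survival} and~\ref{app:growth}. The first bounds the nucleation rate from above.

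\begin{proposition}\label{prop:survival}
Let the cube $\Lambda$ and the time $t\ge1$ depend on $h$, with $\limsup a^{-1}\ln(|\Lambda|t)<\beta\Gamma$. Then $\limsup\max_{i\in\Lambda}\E^\Lambda s_i(t)\le-m$.
\end{proposition}

The second gives the matching lower bound, and shows that a large droplet quickly recovers from perturbations. Let $\mathcal P_t$ be the transition kernel of the dynamics in $B_\ell$.

\begin{proposition}\label{prop:growth}
Let $\gamma,A>0$, $t_0=e^{\gamma a}$ and $p=e^{-(\beta\Gamma+\gamma)a}$. For every sufficiently large $K$, the following statements hold for small $h$.
\begin{enumerate}
\item[(a)] $\delta_-\mathcal P_{t_0}\succeq p\pi+(1-p)\delta_-$ for some probability measure $\pi\le e^a\mu_B$.
\item[(b)] Every probability measure $\rho\le e^a\mu_B$ satisfies $\|\rho\mathcal P_{t_0}-\mu_B\|_{\rm TV}\le e^{-Aa}$.
\item[(c)] There is a site $i_*\in B_\ell$ with $\mu_B(s_{i_*})\ge m-\gamma$.
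\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compare $s(t)$ with the dynamics in a fixed box with minus or plus boundary conditions, and then enlarge the box. Since $t,N\to\infty$ and $h\to0$, every weak limit point $\rho$ of the law of $s(t)$ satisfies
\begin{equation}
 \mu^-\preceq\rho\preceq\mu^+ .
 \label{eq:sandwich}
\end{equation}
Ordered measures with the same one-point functions coincide. It is thus enough to prove, for each fixed site $j$, that $\limsup\E s_j(t)\le-m$ if $\lambda<\lambda_c$, and $\liminf\E s_j(t)\ge m$ if $\lambda>\lambda_c$.

\emph{The case $\lambda<\lambda_c$.} If $\lambda<\beta\Gamma-d\kappa$, Proposition~\ref{prop:survival} applies directly. Otherwise $\lambda<\beta\Gamma/(d+1)$, and we show that only a cube of side about $t$ matters.

Let $b=\lceil\ell^2\rceil$ and $h'=\sum_{|x|>b}J(x)=O(h^2)$. Let $\hat s$ be the dynamics with field $h+h'$ and with all bonds longer than $b$ removed. Let $\tilde s$ be the original dynamics with field $h+2h'$. Comparing local fields gives $s\le\hat s\le\tilde s$ in any volume.

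Put $n=\lceil e^2(2b+1)^dt\rceil$, and let $\Lambda'$ be the cube of half-side $nb$ centered at $j$. The values of $\hat s_j(t)$ in $\Lambda'$ and in a larger volume can differ only if some path of $n$ sites, starting at $j$ and with steps of length at most $b$, has clock rings at decreasing times in $[0,t]$. The probability of this is at most $[(2b+1)^dt]^n/n!\le e^{-n}$. Hence, uniformly in $N$,
\[
 \E s_j(t)\le\E^{\Lambda'}\tilde s_j(t)+o(1).
\]
Since $a^{-1}\ln(|\Lambda'|t)\to(d+1)\lambda<\beta\Gamma$ and $h'/h\to0$, Proposition~\ref{prop:survival} applies to $\tilde s$.

\emph{The case $\lambda>\lambda_c$.} Fix $0<\gamma<(\lambda-\lambda_c)/4$ and $A=\beta\Gamma$, and take $K$ from Proposition~\ref{prop:growth}. By monotonicity in the volume we may replace $N$ by $\min\{N,e^{\beta\Gamma a/(d+1)}\}$. This leaves $\lambda_c$ unchanged, and now $\kappa\le\beta\Gamma/(d+1)\le\lambda_c=\beta\Gamma-d\kappa$.

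We construct a comparison chain with time step $t_0$. Given the past, each of its steps is stochastically below the true evolution from the same configuration. By monotonicity, its law then stays below that of the true process.

The box contains $e^{(d\kappa+o(1))a}$ disjoint lattice translates of $B_\ell$. The true dynamics dominates independent dynamics in these translates. By (a), we may therefore toss a coin with success probability $p$ for each translate. If all coins fail, the comparison chain stays all minus and tries again. Otherwise it takes a sample of $\pi$ in the first successful translate and is minus elsewhere. In $\lceil e^{(\lambda_c+2\gamma)a}\rceil$ steps the expected number of successes is $e^{(\gamma+o(1))a}$, so one occurs with probability $1-o(1)$. By (b), one further step of the dynamics in that translate brings the law within $e^{-Aa}$ of its Gibbs measure.

We now move the droplet. Let $V$ be the current translate, and $V'$ its shift by one lattice spacing. Set the spins of $V\setminus V'$ to $-1$ and run the dynamics in $V'$ for time $t_0$. The two sets differ in $O(\ell^{d-1})=o(a)$ sites, and single-site conditional probabilities are bounded below. Resetting the spins thus maps the Gibbs measure of $V$ to a law of density at most $e^{O(\ell^{d-1})}\le e^a$ with respect to that of $V'$. By (b), each move adds at most $e^{-Aa}$ to the error in total variation.

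At most $2dN$ moves inside $\Lambda_N$ bring the image of $i_*$ to $j$, with total error $(2dN+1)e^{-Aa}=o(1)$. From then on we keep running the dynamics in the final translate, which does not increase the error. Nucleation and transport together take a time at most $e^{(\lambda_c+4\gamma)a}<t$. By (c), $\liminf\E s_j(t)\ge m-\gamma$, and $\gamma$ can be arbitrarily small.
\end{proof}

\subsection{The threshold $\sigma=1$ in the chain}
\label{sec:threshold}

For $\sigma<1$, the lifetime of the chain is exponential in a power of $1/h$. The next result shows that the other two regimes found from the energy in Ref.~\cite{BPD} also persist at fixed temperature.

\begin{theorem}\label{thm:threshold}
Consider the infinite chain at fixed $T>0$, at times $t=t(h)\to\infty$ as $h\to0^+$.
\begin{enumerate}
\item[(i)] If $\sigma=1$, the law of $s(t)$ converges to $\mu^-$ when $ht\to0$, and to $\mu^+$ when $t\ge h^{-\zeta}$ for some $\zeta>2+4\beta J_0$.
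\item[(ii)] If $\sigma>1$, it converges to the unique Gibbs state, however slowly $t$ diverges.
\end{enumerate}
\end{theorem}

At $\sigma=1$ the two limits differ at low temperature~\cite{FS}, so the lifetime lies between two powers of $1/h$. The proof is given in Appendix~\ref{app:threshold}.

\section{Conclusions and Outlook}

We have determined the weak-field asymptotics of the critical radius, the barrier and the logarithm of the lifetime for long-range Ising models with $0<\sigma<1$. The results hold in every dimension and throughout the ordered phase. The droplet free energy follows from the droplet energy by the substitutions $J_0\to m^2J_0$ and $h\to mh$. No surface tension has to be computed, because the cost of a droplet comes from bonds comparable to its size, and these are sensitive only to the magnetization. On the infinite lattice the decay is caused by a droplet born far away, which divides $\ln\tau$ by $d+1$.

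Several questions remain open. We have not computed the prefactor of the lifetime, and Theorem~\ref{thm:threshold} does not identify its exponent at $\sigma=1$. For $d\ge2$ and $\sigma\ge1$ the fractional perimeter of a ball diverges, and our coarse-graining does not apply. Finally, the proofs concern asynchronous updates, and do not cover the synchronous rule simulated in Ref.~\cite{BPD}.

\appendix

\section{Coarse-graining estimates}
\label{app:static}

The $\theta$-neighborhood of the boundary of a region $Q$ has volume $O(\theta)$. At most $C|z|\ell^{d-1}$ bonds with displacement $z$ therefore leave $Q_\ell$. Since $\sigma<1$, this gives
\begin{equation}
 \sum_{\substack{i\in Q_\ell,\ j\notin Q_\ell\\ |i-j|\le\theta\ell}}J(i-j)\le C\theta^{1-\sigma}a,\qquad
 \sum_{i\in Q_\ell,\ j\notin Q_\ell}J(i-j)\le Ca ,
 \label{eq:bonds}
\end{equation}
with $C$ independent of $\theta$. In the second sum, bonds longer than $\ell$ contribute $O(\ell^d\ell^{-\sigma})$.

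\subsection{Proof of Lemma~\ref{lem:cell}}

Choose a lattice cube, independent of $h$, whose mean magnetization per site with plus boundary conditions and zero field is below $m+\delta/2$. Disjoint translates of it inside $q_\ell$ cover all but $o(\ell^d)$ sites of $q_\ell$. Given all other spins, the law in each translate is dominated by the plus measure. The spins in the translates are thus dominated by independent copies of that measure. Hoeffding's inequality and spin-flip symmetry give the first bound.

For the second bound, we trade a small decrease of $\beta$ for a strong mean-field coupling inside small cubes. Let $\Delta$ run over the $n$ cubes of a grid of spacing $\eta$ that lie in $Q$, so that $n\eta^d\to|Q|$ as $\eta\to0$. Put $Y=\sum_\Delta m_\Delta^2$. Take $\beta'<\beta$, and mark quantities at $\beta'$ by a prime.

Within a cube, $J\ge c(\eta\ell)^{-d-\sigma}$. Let $b=c_1(\beta-\beta')\eta^{d-\sigma}a$, with $c_1$ small and independent of $\eta$. The measure $\tilde\nu\propto e^{bY}\nu_Q'$ is then a ferromagnet whose couplings are at most $\beta J$. We obtain
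\begin{equation}
 b\,\nu_Q(Y)\ge b\,\tilde\nu(Y)\ge\ln\nu_Q'(e^{bY})\ge\ln\mu^{+\prime}(e^{bY})-Ca\ge b\,n\,m'^2-Ca .
\end{equation}
The four steps use, in order, Griffiths' inequality, convexity in $b$, Eq.~\eqref{eq:bonds} and Jensen's inequality. The constant $C$ does not depend on $\eta$, so
\[
 n^{-1}\nu_Q(Y)\ge m'^2-C\eta^\sigma/(\beta-\beta').
\]

Let $\eps>0$ be small. By the continuity of $m$, we can choose $\beta'$ and then $\eta$ so that the right-hand side exceeds $m(m-\eps/2)$ and the cubes cover all but a fraction $\eps$ of $Q$. Put $x_\Delta=\nu_Q(|m_\Delta|)$. The first bound gives $\nu_Q(m_\Delta^2)\le mx_\Delta+o(1)$, so the average of the $x_\Delta$ is at least $m-\eps$.

Since $|m_\Delta|\le1$ and $\nu_Q$ is symmetric, $\nu_Q(m_\Delta\ge x_\Delta-\eps)\ge\eps/2$. By FKG, these $n$ events occur together with probability at least $(\eps/2)^n$. When they do, $m_Q\ge m-5\eps$. \qed

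\subsection{Proof of Lemma~\ref{lem:cg}}

The ratio $\mu_D^\xi/\nu$ is proportional to $e^{-\beta H'}$, where $H'$ contains the field term and the bonds that leave a cell. Restricted to these bonds, the rescaled coupling $\ell^{d+\sigma}J(\lfloor\ell x\rfloor-\lfloor\ell y\rfloor)$ converges in $L^1$ to $J_0k(x-y)\one\{x\in D,\ x\not\sim y\}$. This follows from dominated convergence for $|x-y|>\theta$, and from Eq.~\eqref{eq:bonds} for the rest. With $\phi(x)=s_{\lfloor\ell x\rfloor}$ we therefore have, uniformly in $s$ and $\xi$,
\begin{equation}
 \frac{H'}a=-\frac{J_0}2\iint_{D\times D,\ x\not\sim y}k(x-y)\phi(x)\phi(y)
 -J_0\int_D\int_{D^c}k(x-y)\phi(x)\xi_{\lfloor\ell y\rfloor}-\int_D\phi+o(1).
\end{equation}
All terms are uniformly bounded.

Replacing $\phi$ by its subcell averages is the same as averaging the kernel over subcells. The kernel is integrable, so the error tends to zero with the subcell diameters, uniformly in $s$ and $\xi$. For regular $s$ the averages are within $\delta+o(1)$ of $m(2u_s-1)$, and this further replacement costs $O(\delta)$. Finally, for $\phi=m(2u-1)$,
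\[
 m^2-\phi(x)\phi(y)=2m^2\{u(x)[1-u(y)]+u(y)[1-u(x)]\}.
\]
The three terms thus add up to $U^\xi(u)$ plus a constant, which we absorb in $Z_\xi$. \qed

\subsection{Proof of Lemma~\ref{lem:U}}

Part (i) holds because $x\in E$ and $y\notin E$ never share a cell. In (ii), the right-hand side minus the left-hand side equals $4J_0m^2\int_E\int_{E^c}k(x-y)[1-u(x)]u(y)\ge0$.

For (iii), let $v=\int u$, let $\eta$ bound the cell diameters, and put $k_\theta=\min\{k,\theta^{-d-\sigma}\}$. Then
\[
 \iint_{x\not\sim y}k(x-y)u(x)[1-u(y)]\ge v\int k_\theta-\iint k_\theta(x-y)u(x)u(y)-C|D|\eta^d\theta^{-d-\sigma}.
\]
By the bathtub principle, the last double integral does not decrease if each factor $u$ in turn is replaced by the indicator of a suitable set of volume $v$. By Riesz's rearrangement inequality, it is largest when both sets equal $B(v)$~\cite[Theorems~1.14 and~3.7]{LL}. The first two terms on the right are therefore at least
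\[
 \int_{B(v)}\int_{B(v)^c}k_\theta(x-y)\ge\Per(B(v))-C\theta^{1-\sigma},
\]
uniformly for $v\le|D|$. Choose $\theta$ small, and then $\eta$. \qed

\section{Survival of the metastable phase}
\label{app:survival}

In this appendix we prove Proposition~\ref{prop:survival}. We restrict the Gibbs measure to configurations that nowhere contain a critical amount of stable phase, and show that the boundary of this set has small weight.

\subsection{The restricted ensemble}

Fix $\eps>0$, then a large $K$, then a small $\eta$ with $K/\eta$ an integer and $\eta^d\le\eps v_c$. The cells are the half-open cubes of the grid $\eta\Z^d$. A \emph{window} is a cube of side $K$ made of cells. Up to translation there are finitely many unions of cells that fit in a window. We coarse-grain all of them with accuracy $\eps$, using the same cubic subcells and the same $\delta$.

By monotonicity we may increase $h$ by a factor $1+o(1)$, so that the subcell side times $\ell$ is an integer. All lattice subcells are then translates of one another. Let $\Lambda'$ be the smallest box of lattice cells containing all sites within distance $\sqrt d\,K\ell$ of $\Lambda$. Then $\ln|\Lambda'|=\ln|\Lambda|+o(a)$. With $u_s=0$ outside this box, define
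\begin{equation}
 \mathcal R=\Big\{s:\int_Xu_s\le v_c\ \text{for every window }X\Big\}.
\end{equation}
Let $\hat\mu$ be the Gibbs measure in $\Lambda'$ with minus boundary conditions, conditioned on $\mathcal R$.

\subsection{Weight of a nearly critical window}

For a window $X$, put
\[
 G_X(s)=\frac{\Gamma}{v_c}\int_Xu_s-4J_0m\int_Xw_Xu_s .
\]
This depends only on the spins in $X$, and we claim that it bounds their cost from below whatever the other spins are.

Let $D$ be the part of $X$ inside the box. If $D$ is empty, $G_X=0$. Otherwise condition on the spins $\xi$ outside $D_\ell$. Since $\xi=-1$ on $X\setminus D$, Eq.~\eqref{eq:W} gives $W^\xi\ge-4J_0mw_X$. By concavity, $f(v)\ge\Gamma v/v_c$ on $[0,v_c]$. Lemma~\ref{lem:U}(iii) thus gives $U^\xi(u_s\one_D)\ge G_X(s)-\eps$ on $\mathcal R$.

Making all cells of $D$ minus keeps a configuration in $\mathcal R$. In Eq.~\eqref{eq:cg} restricted to $\mathcal R$, the normalization is therefore at least $ce^{-\beta a\eps}$. Hence
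\[
 \hat\mu\big(e^{\beta aG_X}\,\big|\,\xi\big)\le Ce^{\beta a\eps}\big(e^{2\beta a\eps}+e^{Ca-c\ell^d}\big)\le e^{4\beta a\eps}.
\]
Applying this successively to $2^d$ disjoint windows $X_l$ yields
\begin{equation}
 \hat\mu\Big(\exp\Big[\beta a\sum_lG_{X_l}\Big]\Big)\le e^{2^{d+2}\beta a\eps}.
 \label{eq:moment}
\end{equation}

We remove the boundary term in $G_X$ by averaging over the position of the windows. Consider a window, say $X_0=[0,K)^d$, and a configuration $s\in\mathcal R$. For $z\in X_0$, the cube $z+[-K,K)^d$ contains $X_0$, lies in $\tilde X=[-K,2K)^d$, and splits into $2^d$ cubes $X_l(z)$ of side $K$.

Let $\bar w$ be the $K$-periodic extension of $w_{X_0}$ from $X_0$. Its mean value is $\Per([0,1]^d)K^{-\sigma}$, and
\[
 \sum_l\int_{X_l(z)}w_{X_l(z)}u_s\le\int_{\tilde X}\bar w(x-z)u_s(x)\,dx .
\]
Since $\int_{\tilde X}u_s\le3^dv_c$, the average of the right-hand side over $z$ is at most $3^dv_c\Per([0,1]^d)K^{-\sigma}$. Rounding $z$ down to $\eta\Z^d$ changes it by at most $3^d\sup_{|y|_\infty\le\eta}\|\bar w-\bar w(\cdot-y)\|_{L^1(X_0)}$, which tends to zero with $\eta$.

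For $K$ large and then $\eta$ small, every $s\in\mathcal R$ thus has a $z\in X_0\cap\eta\Z^d$ with $\sum_lG_{X_l(z)}\ge(\Gamma/v_c)\int_{X_0}u_s-\eps$. Markov's inequality, Eq.~\eqref{eq:moment} and a sum over the finitely many $z$ give
\begin{equation}
 \hat\mu\Big(\int_{X_0}u_s\ge(1-\eps)v_c\Big)\le Ce^{-\beta a\Gamma_\eps},\qquad
 \Gamma_\eps=\Gamma-(\Gamma+1+2^{d+2})\eps .
 \label{eq:window}
\end{equation}

\subsection{Exit time}

Start the dynamics in $\Lambda'$ from $\hat\mu$, which dominates $\delta_-$. Until it leaves $\mathcal R$, it agrees with the dynamics in which flips out of $\mathcal R$ are suppressed, and for the latter $\hat\mu$ is stationary.

A flip changes $u_s$ on one subcell, of volume at most $\eps v_c$. It can lead out of $\mathcal R$ only if the event in Eq.~\eqref{eq:window} occurs for one of the boundedly many windows containing the flipped site. The probability of leaving $\mathcal R$ by time $t$ is therefore at most $C|\Lambda'|te^{-\beta a\Gamma_\eps}$. For small $\eps$, this tends to zero.

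On every subcell, $m_q\le-m+\delta+2u_s$. On $\mathcal R$, the average spin in a window is thus at most $-m+\eps+2v_cK^{-d}$. Let $i\in\Lambda$, and let $j$ run over the sites of a window containing $i$. Since $\Lambda+j-i\subset\Lambda'$, we have $\E^\Lambda s_i(t)\le\E^{\Lambda'}s_j(t)$. Averaging over $j$ gives
\[
 \E^\Lambda s_i(t)\le-m+\eps+2v_cK^{-d}+o(1),
\]
uniformly in $i$. Here $\eps$ is arbitrarily small and $K$ arbitrarily large. \qed

\section{Nucleation and recovery of a droplet}
\label{app:growth}

In this appendix we prove Proposition~\ref{prop:growth}, in the notation of Sec.~\ref{sec:static}. Whenever $B(v_*)$ is a union of cells, $\pi$ denotes the product of $\nu_Q^+$ over the cells inside it and $\nu_Q^-$ over the other cells. Parts (a) and (b) use separate coarse-grainings.

\subsection{Relaxation in a thin shell}

We use the canonical-path bound of Refs.~\cite{JS,BKMP}. Consider $n$ ordered sites with any boundary condition. Let $\chi$ be the largest total coupling between an initial segment and the remaining sites. Then
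\begin{equation}
 \Var(g)\le Cn\,e^{4\beta\chi}\,\mathcal E(g).
 \label{eq:cut}
\end{equation}
To see this, turn $s$ into $s'$ one site at a time. An intermediate configuration $\zeta$ and its complement $\bar\zeta$, made of the unused spins of $s$ and $s'$, determine $(s,s')$. They satisfy $\mu(s)\mu(s')\le e^{4\beta\chi}\mu(\zeta)\mu(\bar\zeta)$. Apply the Cauchy--Schwarz inequality along the path in $\Var(g)=\frac12\sum\mu(s)\mu(s')[g(s)-g(s')]^2$, and sum over $\bar\zeta$.

Now let $S\subset B$ be a region with $|S|\le\theta$, and order $S_\ell$ lexicographically. The coupling across a cut at the site $x$ is at most $C\sum_{i\in S_\ell}(1+|i_1-x_1|)^{-\sigma}$. Splitting the sum at $|i_1-x_1|=\theta\ell$ gives $\chi\le C\theta^{1-\sigma}a$, where $C$ depends on $K$ but not on $\theta$. For every $\gamma'>0$, any region $S\subset B$ of sufficiently small volume therefore satisfies
\begin{equation}
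 \Var_S(g)\le e^{\gamma'a}\,\mathcal E_S(g)
 \label{eq:shell}
\end{equation}
for all boundary conditions. Here $\Var_S$ and $\mathcal E_S$ refer to the spins in $S_\ell$, with the others frozen.

\subsection{Nucleation: proof of (a)}

By Eq.~\eqref{eq:fB}, we may assume $\beta f_B(v_1)\le\beta\Gamma+\gamma/2$. Choose volumes $0=x_0<\dots<x_n=|B|$ that include $v_1$ and $v_*$. Take them so close that the shells $S_l=B(x_l)\setminus B(x_{l-1})$ have volume at most $v_1$ and obey Eq.~\eqref{eq:shell} with $\gamma'=\gamma/2$. Coarse-grain with an accuracy $\eps$ such that $6n\beta\eps<\min\{1,\gamma/2\}$, with every shell a union of cells.

Let $S$ be a union of cells, and let $\pi_S$ be a product of measures $\nu_Q^\pm$ on $S$. Fix a regular configuration on $B\setminus S$, and let $u$ be the profile obtained by completing it with a sample of $\pi_S$. Lemma~\ref{lem:cg} gives
\begin{equation}
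 \mu_B(\,\cdot\,|\,s_{B\setminus S})\ge c\,e^{-\beta a[U_B(u)-\inf U_B+2\eps]}\,\pi_S,
 \label{eq:cond}
\end{equation}
where the infimum is over profiles equal to $u$ outside $S$. For $S=B$, this and Eq.~\eqref{eq:iso} show that $\pi\le Ce^{3\beta a\eps}\mu_B\le e^a\mu_B$.

Divide $[0,t_0]$ into $2n$ equal intervals. Censor the dynamics so that only one shell is updated in each interval, sweeping twice through $S_1,\dots,S_n$. Each configuration of a shell has conditional probability at least $e^{-C\ell^d}$. By Eq.~\eqref{eq:shell}, the transition probabilities over one interval are then at least half the conditional Gibbs probabilities. We may thus use Eq.~\eqref{eq:cond} for each shell update.

In the first sweep we ask every shell to become minus. If all other cells were minus, Eqs.~\eqref{eq:cond} and~\eqref{eq:iso} would give this event probability at least $ce^{-3\beta a\eps}$, because $f_B\ge0$ on $[0,v_1]$. The shells not yet visited actually have all spins equal to $-1$. This only raises the probability of the decreasing event that $u_s\equiv0$ on $S_l$. Irregular outcomes have probability at most $e^{Ca-c\ell^d}$, so the same bound holds.

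In the second sweep we ask the shells inside $B(v_*)$ to become plus and the others to stay minus. For $x_l\le v_*$, the profile in Eq.~\eqref{eq:cond} has $U_B(u)=f_B(x_l)$, and the infimum is at least $\min_{[x_{l-1},x_l]}f_B-\eps$. Since $f_B$ is monotone on this interval, the bracket in the exponent is at most
\[
 \max\{0,f_B(x_l)-f_B(x_{l-1})\}+3\eps .
\]
For the outer shells, $U_B(u)=f_B(v_*)$ and the bracket is at most $3\eps$.

The positive increments of $f_B$ on $[0,v_*]$ add up to $f_B(v_1)$. The censored law at time $t_0$ is therefore at least $ce^{-\beta a[f_B(v_1)+6n\eps]}\pi\ge p\pi$. It dominates $p\pi+(1-p)\delta_-$, and the censoring inequality gives (a). \qed

\subsection{Recovery: proof of (b) and (c)}

We prove the weak Poincar\'e inequality
\begin{equation}
 \Var_{\mu_B}(g)\le e^{\gamma a/2}\,\mathcal E(g)+4e^{-(2A+3)a}\|g\|_\infty^2 .
 \label{eq:wpi}
\end{equation}
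Inequalities of this form are due to R\"ockner and Wang~\cite{RW}, and were used in Ref.~\cite{HMRW} to follow a slowly changing Gibbs measure, as we do when moving the droplet.

Equation~\eqref{eq:wpi} implies (b). The density $g_t$ of $\rho\mathcal P_t$ with respect to $\mu_B$ is bounded by $e^a$, and $\frac d{dt}\Var(g_t)=-2\mathcal E(g_t)$. Hence
\[
 \Var(g_{t_0})\le e^{2a}\exp(-2e^{\gamma a/2})+4e^{-(2A+1)a}\le e^{-2Aa},
\]
and the total variation distance is at most $\Var(g_{t_0})^{1/2}$.

To prove Eq.~\eqref{eq:wpi}, we show that almost every configuration contains an almost intact supercritical ball. Starting from this ball, the optimal droplet can be rebuilt at almost no cost.

\emph{Choice of parameters.} Fix $\eps<\min\{1/5,\gamma/4\}$ with $(5\beta+1)\eps<\gamma/2$, and fix $M$ with $\beta(mM-1)\ge2A+4$. Define $V_0>0$ by $f(V_0)=-mV_0$. Concavity and $f(0)=0$ give, for $0\le v\le V$,
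\begin{equation}
 f(V)-f(v)\le f(V-v),\qquad\text{and}\qquad f(V)-f(v)\le-m(V-v)\quad\text{if }V\ge V_0 .
 \label{eq:concave}
\end{equation}
Choose $n$ so large that $f\le\eps$ on $[0,M/n]$ and $2M/(nV_0)\le\gamma/2$. Take $n$ disjoint balls $E_1,\dots,E_n$ of volume $V_0$, and a centered ball $B_0$ containing them. Let $K$ be so large that $\int_{B_0}W\le\eps$, $f_B(|B_0|)<0$ and $|B_0|<v_*$.

For each $j$, consider the following continuous increasing family of balls. It grows concentrically from a point to $E_j$, continues through the Minkowski combinations $(1-\theta)E_j+\theta B_0$ for $0\le\theta\le1$, and then grows concentrically from $B_0$ to $B(v_*)$. Consider also the centered balls decreasing from $B$ to $B(v_*)$.

From each family select finitely many balls, including those just named, so that the shells between successive ones obey Eq.~\eqref{eq:shell} with $\gamma'=\eps$. For each $j$, the shells of the increasing family followed by those of the decreasing family form an ordered partition of $B$. Coarse-grain with accuracy $\eps$, with all selected balls unions of cells.

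\emph{Typical configurations.} For a selected ball $E\subset B_0$, Lemma~\ref{lem:U} gives
\begin{equation}
 U_B(u\vee\one_E)-U_B(u)\le U_B(\one_E)-U_B(u\wedge\one_E)\le f(|E|)-f\big({\textstyle\int_Eu}\big)+2\eps .
 \label{eq:fill}
\end{equation}
Take $E=B_0$, and use Eq.~\eqref{eq:concave} and $U_B\ge f_B(v_*)-\eps$. This yields
\[
 U_B(u)\ge f_B(v_*)+m\int_{B_0}(1-u)-3\eps .
\]
Call $s$ \emph{good} if it is regular and $\int_{B_0}(1-u_s)\le M$. The support of $\pi$ gives $Z\ge ce^{-\beta a[f_B(v_*)+\eps]}$, so
\begin{equation}
 \mu_B(s\text{ is not good})\le Ce^{-\beta a(mM-5\eps)}+e^{Ca-c\ell^d}\le e^{-(2A+3)a}.
 \label{eq:good}
\end{equation}
In a good configuration, the average spin in $B_0$ is at least $m-2M/(nV_0)-\eps-o(1)$. This proves (c).

\emph{Paths of low cost.} Every good $s$ has an index $j$ with $\int_{E_j}(1-u_s)\le M/n$. Let $\mathcal G_j$ be the set of good configurations for which $j$ is the first such index. For $s\in\mathcal G_j$ and $s'$ in the support of $\pi$, let $\zeta^l$ equal $s'$ on the first $l$ shells of the $j$th partition and $s$ elsewhere. These configurations are regular and lead from $s$ to $s'$. Writing $u=u_s$, we claim that
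\begin{equation}
 U_B(u_{\zeta^l})\le U_B(u)+3\eps\qquad\text{for all }l.
 \label{eq:path}
\end{equation}

Along the increasing family, $u_{\zeta^l}=u\vee\one_E$. For $E\subset E_j$ the claim follows from Eq.~\eqref{eq:fill} and the first inequality in Eq.~\eqref{eq:concave}. For $E_j\subset E\subset B_0$ it follows from the second. For $B_0\subset E\subset B(v_*)$, Lemma~\ref{lem:U}(ii) and Eq.~\eqref{eq:iso} bound the increase by
\[
 f_B(|E|)-\min_{v\le|E|}f_B(v)+\eps=\eps .
\]
Along the decreasing family, $u_{\zeta^l}=\tilde u\wedge\one_E$, where $\tilde u=u\vee\one_{B(v_*)}$ and $E\supset B(v_*)$. The same two facts give
\[
 U_B(\tilde u\wedge\one_E)-U_B(\tilde u)\le U_B(\one_E)-U_B(\tilde u\vee\one_E)\le f_B(|E|)-\min_{v\ge|E|}f_B(v)+\eps=\eps .
\]
Together with $U_B(\tilde u)\le U_B(u)+\eps$, this proves Eq.~\eqref{eq:path}.

\emph{The variance bound.} Let $\bar\zeta^l$ be the configuration made of the spins of $s$ and $s'$ not used in $\zeta^l$. The pair $(\zeta^l,\bar\zeta^l)$ determines $(s,s')$. Because shells are unions of cells, $\nu(s)\nu(s')=\nu(\zeta^l)\nu(\bar\zeta^l)$. Lemma~\ref{lem:cg}, Eq.~\eqref{eq:path} and $\pi\le C\nu$ give
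\[
 \mu_B(s)\pi(s')\le Ce^{5\beta a\eps}\mu_B(\zeta^l)\,\nu(\bar\zeta^l).
\]
Summing over $\bar\zeta^l$, we see that the image of $(\one_{\mathcal G_j}\mu_B)\otimes\pi$ under each map $\zeta^l$ is at most $Ce^{5\beta a\eps}\mu_B$.

Let $S$ be the $l$th shell, and let $\bar g$ be the conditional mean of $g$ given the spins outside $S$. Then $\bar g(\zeta^l)=\bar g(\zeta^{l-1})$, so
\[
 [g(\zeta^l)-g(\zeta^{l-1})]^2\le2(g-\bar g)^2(\zeta^l)+2(g-\bar g)^2(\zeta^{l-1}).
\]
With Eq.~\eqref{eq:shell}, it follows that
\[
 \sum_{s\in\mathcal G_j}\sum_{s'}\mu_B(s)\pi(s')[g(\zeta^l)-g(\zeta^{l-1})]^2\le Ce^{5\beta a\eps}\mu_B(\Var_Sg)\le Ce^{(5\beta+1)a\eps}\mathcal E(g).
\]
Finally, $\Var_{\mu_B}(g)\le\sum_{s,s'}\mu_B(s)\pi(s')[g(s)-g(s')]^2$. For good $s$ we apply the Cauchy--Schwarz inequality along the path, noting that the numbers of indices $j$ and $l$ do not depend on $h$. For the other $s$ we use Eq.~\eqref{eq:good}. This proves Eq.~\eqref{eq:wpi}. \qed

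\section{The chain with $\sigma\ge1$}
\label{app:threshold}

In this appendix we prove Theorem~\ref{thm:threshold}. Equation~\eqref{eq:sandwich} holds for every $\sigma>0$. For $\sigma>1$ the Gibbs state is unique~\cite{Ruelle}, which gives (ii). For (i), translation invariance reduces the problem to estimating $\E s_0(t)$. Let $\Lambda$ be an interval of $n$ sites, and let $\mathcal M=\sum_{i\in\Lambda}s_i$.

\emph{Short times.} We use the dissipation of free energy, in the manner of Holley~\cite{Holley}. Start the dynamics in $\Lambda$ from the zero-field Gibbs measure with minus boundary conditions, in which the mean of $\mathcal M$ is at most $-mn$. Let $g_t$ be the density of its law with respect to the Gibbs measure at field $h$. The initial relative entropy is at most $2\beta hn$, so
\[
 \int_0^\infty\mathcal E(g_t,\ln g_t)\,dt\le2\beta hn .
\]
The mean of $\mathcal M$ changes at rate $-\mathcal E(g_t,\mathcal M)$. The Cauchy--Schwarz inequality and $(x-y)/(\ln x-\ln y)\le(x+y)/2$ give $\mathcal E(g_t,\mathcal M)^2\le2n\,\mathcal E(g_t,\ln g_t)$. At time $t$, the mean of $\mathcal M/n$ is therefore at most $-m+2\sqrt{\beta ht}$. By monotonicity, the same bound holds for the all-minus start. Letting $n\to\infty$ gives
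\[
 \E s_0(t)\le-m+2\sqrt{\beta ht}.
\]

\emph{Long times.} Take $n=\lceil h^{-1}\ln^2h\rceil$. Let $\psi^\pm(h)$ be the logarithm of the partition function in $\Lambda$ with plus or minus boundary conditions. At $\sigma=1$, $|\psi^+-\psi^-|\le C\ln n$. By convexity in $h$, the mean $\langle\mathcal M\rangle$ in field $h$ with minus boundary conditions satisfies
\[
 \beta h\langle\mathcal M\rangle\ge\psi^-(h)-\psi^-(0)\ge\psi^+(h)-\psi^+(0)-C\ln n\ge\beta hmn-C\ln n .
\]
Thus $\langle\mathcal M\rangle/n\ge m-o(1)$.

In Eq.~\eqref{eq:cut}, $\chi\le\sum_{r\le n}rJ(r)=(J_0+o(1))\ln n$, so the relaxation time in $\Lambda$ is at most $n^{1+4\beta J_0+o(1)}$. Every configuration has probability at least $e^{-Cn}$. For $t\ge h^{-\zeta}$ with $\zeta>2+4\beta J_0$, the dynamics in $\Lambda$ is therefore within $o(1)$ of equilibrium in total variation. By monotonicity and translation invariance,
\[
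 \E s_0(t)\ge n^{-1}\,\E^\Lambda\mathcal M(t)\ge m-o(1).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Langer} J.~S. Langer, Ann. Phys. (N.Y.) \textbf{54}, 258 (1969).
\bibitem{Binder} K.~Binder, Rep. Prog. Phys. \textbf{50}, 783 (1987).
\bibitem{Monroe} C.~Monroe \emph{et al.}, Rev. Mod. Phys. \textbf{93}, 025001 (2021).
\bibitem{BPD} L.~Batini, V.~Pagni, and N.~Defenu, Critical droplets and metastability in long-range chains, arXiv:2611.25764.
\bibitem{PBD} V.~Pagni, L.~Batini, and N.~Defenu, False vacuum decay in long-range interacting quantum systems, arXiv:2607.03274.
\bibitem{vEKRS} A.~C.~D. van Enter, B.~Kimura, W.~Ruszel, and C.~Spitoni, Nucleation for one-dimensional long-range Ising models, J. Stat. Phys. \textbf{174}, 1327 (2019), arXiv:1809.02243.
\bibitem{Jacquier} V.~Jacquier, Exploring metastability in Ising models: critical droplets, energy barriers and exit time, arXiv:2501.06163.
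\bibitem{Schonmann} R.~H. Schonmann, Commun. Math. Phys. \textbf{161}, 1 (1994).
\bibitem{SS} R.~H. Schonmann and S.~B. Shlosman, Wulff droplets and the metastable relaxation of kinetic Ising models, Commun. Math. Phys. \textbf{194}, 389 (1998).
\bibitem{CMP} M.~Cassandro, I.~Merola, and P.~Picco, Phase separation for the long range one-dimensional Ising model, J. Stat. Phys. \textbf{167}, 351 (2017), arXiv:1611.02310.
\bibitem{CM} R.~Cerf and F.~Manzo, Ann. Probab. \textbf{41}, 3697 (2013).
\bibitem{Dyson} F.~J. Dyson, Commun. Math. Phys. \textbf{12}, 91 (1969).
\bibitem{Liggett} T.~M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985).
\bibitem{Raoufi} A.~Raoufi, Translation-invariant Gibbs states of the Ising model: General setting, Ann. Probab. \textbf{48}, 760 (2020), arXiv:1710.07608.
\bibitem{PW} Y.~Peres and P.~Winkler, Can extra updates delay mixing?, Commun. Math. Phys. \textbf{323}, 1007 (2013), arXiv:1112.0603.
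\bibitem{CRS} L.~Caffarelli, J.-M. Roquejoffre, and O.~Savin, Commun. Pure Appl. Math. \textbf{63}, 1111 (2010).
\bibitem{SV} O.~Savin and E.~Valdinoci, Ann. Inst. H. Poincar\'e C \textbf{29}, 479 (2012).
\bibitem{CDV} M.~Cozzi, S.~Dipierro, and E.~Valdinoci, J. Stat. Phys. \textbf{167}, 1401 (2017), arXiv:1605.06187.
\bibitem{LP} J.~L. Lebowitz and O.~Penrose, J. Math. Phys. \textbf{7}, 98 (1966).
\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Commun. Math. Phys. \textbf{84}, 87 (1982).
\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001).
\bibitem{JS} M.~Jerrum and A.~Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989).
\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres, Probab. Theory Relat. Fields \textbf{131}, 311 (2005).
\bibitem{RW} M.~R\"ockner and F.-Y. Wang, J. Funct. Anal. \textbf{185}, 564 (2001).
\bibitem{HMRW} B.~Huang, S.~Mohanty, A.~Rajaraman, and D.~X. Wu, Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses, arXiv:2411.09075.
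\bibitem{Ruelle} D.~Ruelle, Commun. Math. Phys. \textbf{9}, 267 (1968).
\bibitem{Holley} R.~Holley, Commun. Math. Phys. \textbf{23}, 87 (1971).
\end{thebibliography}

\end{document}
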